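\documentclass{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{cases}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global solutions and relaxation for the Langmuir film problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

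\begin{document}

\maketitle

\begin{abstract}
We study the inviscid Langmuir layer--Stokesian subfluid (ILLSS) model for large data and large times. Our main tool is an inequality for Jordan curves: the dissipation in the subfluid controls the isoperimetric deficit, with a constant depending only on the total absolute curvature. The curve may come arbitrarily close to itself, and its curvature may concentrate on arbitrarily many scales. We deduce that a solution of initial length $L_0$ whose total curvature is at most $M$ during a set of times of measure greater than $C(M)L_0^2$ exists forever and converges exponentially to a circle. In particular, pinch-off or curvature blow-up in infinite time requires the total curvature to diverge. We also construct global weak solutions from every set of finite perimeter, show that they agree with the classical solution while it exists, and extend the relaxation theorem to them.
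\end{abstract}

\section{Introduction}

When a domain in a two-phase Langmuir monolayer is stretched and released, it takes the shape of a bola, that is, two bulbs joined by a thin tether. The tether is not seen to break, even when it is a hundred times longer than it is wide, and the domain returns to a disc \cite{alexander}. Building on earlier hydrodynamic theories such as \cite{lubensky}, Alexander et al.\ \cite{alexander} described this process by the inviscid Langmuir layer--Stokesian subfluid (ILLSS) model. After elimination of the subfluid, the boundary $\Gamma(t)$ of the domain $\Omega(t)$ obeys
\begin{subnumcases}{}
(-\triangle)^{1/2}u+\nabla p=-\kappa\nu\,\delta_\Gamma,\quad \nabla\cdot u=0, & in $\R^2$, \label{eq:force}\\
U=u\cdot\nu, & on $\Gamma$. \label{eq:kin}
\end{subnumcases}
Here $u$ and $p$ are the velocity and pressure of the film, $\nu$ is the outer normal, $\kappa$ is the curvature, and $U$ is the normal velocity.

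Mori, Okabe and Sakakibara \cite{MOS} proved that this problem is well posed for short times. They also proved that the length $L$ satisfies
\begin{equation}\label{eq:shortening}
\frac{\mathrm{d}L}{\mathrm{d}t}=-D^2,\qquad D^2\coloneqq\frac{1}{(2\pi)^2}\int_{\R^2}|k||\hat u(k)|^2\dd k .
\end{equation}
Their computations, like the experiments, suggest that every simply connected domain relaxes to a disc. This paper addresses that question.

For the area-preserving curve shortening flow and the Mullins--Sekerka flow, the dissipation controls the oscillation of $\kappa$. Convergence then follows from a quantitative form of Alexandrov's theorem, as shown by Julin, Morini, Ponsiglione and Spadaro \cite{JMPS}. The quantity $D$ is much weaker. It sees only the resultant force on the film, so the forces on two nearby arcs can cancel. Moreover, any finite family of circles, tangent or crossing, produces no flow, and a pair of tangent circles is a limit of Jordan curves. It is therefore conceivable that a neck thins forever while the domain approaches a shape other than a disc. Pinch-off in finite or infinite time does occur in a forced model of a Hele-Shaw neck \cite{CENV}.

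We write $A$ for the enclosed area and $\cK\coloneqq\int_\Gamma|\kappa|\dd s$ for the total curvature. The latter is scale invariant. A bound on $\cK$ limits how often the curve folds, but allows arbitrarily thin necks, sharp corners and small satellite bulbs. Our results are the following.
\begin{enumerate}
\item \textbf{Relaxation to a circle} (Theorem~\ref{thm:relax} and Corollary~\ref{cor:classical}):
If a solution of initial length $L_0$ satisfies $\cK\le M$ on a set of times of measure greater than $C(M)L_0^2$, then it is global and converges exponentially to a circle. Nothing is assumed about the maximal curvature or the distance between different parts of the curve. Weak solutions satisfy a corresponding statement, which includes eventual regularity.

\item \textbf{A dissipation inequality} (Theorem~\ref{thm:gap}):
Every smooth Jordan curve with $\cK\le M$ satisfies
\[
L^2D^2\ge c(M)\bigl(L-2\sqrt{\pi A}\bigr).
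\]
If $LD^2$ is small,  then the curve is $H^2$-close to a circle after rescaling.

\item \textbf{Global weak solutions} (Theorem~\ref{thm:existence}):
Every set of finite area and perimeter is the initial set of a global weak solution. The solution can be chosen so that the force balance holds up to a stress of arbitrarily small total mass.

\item \textbf{Uniqueness and stability} (Theorem~\ref{thm:unique}):
Every weak solution agrees with the classical solution for as long as the latter exists, with a quantitative stability estimate.
\end{enumerate}

These results do not settle the relaxation question in full. We exclude neither singularities in finite time nor divergence of the total curvature, and the constants $c(M)$ and $C(M)$ come from compactness arguments. The finite-time problem seems hard: a thin tether formally obeys the thin-film equation with mobility $h^2$, up to a logarithm. For mobility $h^n$, rupture is known to be impossible when $n\ge7/2$ \cite{BBDK}, and has recently been proved to occur when $0<n<1$ \cite{HJ}.

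The dissipation inequality rests on a maximum principle. In a limit of curves with $D\to0$, the region of highest pressure is convex. This follows from the convexity of an Airy stress function, a device reminiscent of the Maxwell--Cremona argument of Connelly, Demaine and Rote \cite{CDR}. Since the approximating curves are connected, this region must either be bounded by the whole curve or leak through a microscopic opening. We exclude leaks by an induction on the total curvature. The regularity needed for this comes from a Liouville theorem for thin layers, through a blow-up argument in the manner of Simon \cite{simon}.

The weak theory adapts known methods. Abels \cite{abels} constructed varifold solutions for two-phase Navier--Stokes flow, and Fischer and Hensel \cite{FH} proved their weak--strong uniqueness with a relative energy that we use here. Our definition follows the idea of energy-variational solutions \cite{EL}, and the restarting argument is taken from Feireisl, J\"ungel and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite{FJL}. The additional difficulty is that even the classical velocity is only log-Lipschitz. We treat it with tools from the theory of vortex patches \cite{chemin,yudovich}.

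Section~\ref{sec:prelim} fixes notation and recalls the local theory. Section~\ref{sec:weak} treats weak solutions. Sections~\ref{sec:layers} and~\ref{sec:small}, which are independent of Section~\ref{sec:weak}, prove the dissipation inequality. Section~\ref{sec:relax} combines the two parts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Velocity and dissipation}

Let $\HH$ be the Hilbert space of divergence-free fields in $\dot H^{1/2}(\R^2;\R^2)\subset L^4$. Its norm is given by $\|u\|^2\coloneqq(2\pi)^{-2}\int|k||\hat u|^2\dd k$, and its inner product is $\langle\cdot,\cdot\rangle$. Replacing the weight $|k|$ by $|k|(1+|k|^2)^3$ defines a dense subspace $\WW$. It is a separable Hilbert space and embeds in $C^2_b$. We write $(\nabla w)_{ij}=\partial_jw_i$ and use the operator norm for matrices. For a set $\Omega$ of finite perimeter $P(\Omega)$, with unit tangent $\tau$ on its reduced boundary, put
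\[
f_\Omega(w)\coloneqq\int_{\partial^*\Omega}\nu\cdot(\nabla w)\nu\dd s=-\int_{\partial^*\Omega}\tau\cdot(\nabla w)\tau\dd s,\qquad w\in\WW .
\]

Let $\Gamma=\partial\Omega$ be a smooth Jordan curve, oriented counterclockwise. By \cite[Lemma~3.3]{MOS}, the solution of \eqref{eq:force} is $u_\Gamma=-E*(\kappa\nu\delta_\Gamma)$. The kernel $E(x)=x\otimes x/(2\pi|x|^3)$ has symbol $|k|^{-1}(I-k\otimes k/|k|^2)$, so it annihilates gradients. If $H$ is any smooth function equal to $\kappa$ on $\Gamma$, then $-\kappa\nu\delta_\Gamma=\nabla(\chi_\Omega H)-\chi_\Omega\nabla H$. Hence
\begin{equation}\label{eq:velocity}
u_\Gamma=-E*(\chi_\Omega\nabla H),\qquad \langle u_\Gamma,w\rangle=-\int_\Omega w\cdot\nabla H\dd x\quad(w\in\HH).
\end{equation}
In particular, $u_\Gamma$ is continuous, and $\langle u_\Gamma,w\rangle=-\int_\Gamma\kappa\,w\cdot\nu\dd s=f_\Omega(w)$ for $w\in\WW$.

Set $D(\Gamma)\coloneqq\|u_\Gamma\|$. Then $D(\Gamma/r)=r^{1/2}D(\Gamma)$. Let $X$ be the arclength parametrization and $\Delta X=X(s')-X(s)$. The formula for $u_\Gamma$ on $\Gamma$ in \cite[Proposition~3.4]{MOS} gives
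\begin{equation}\label{eq:Dformula}
D^2=\frac1\pi\int\kappa^2\dd s+\frac1{2\pi}\iint K(s,s')\kappa(s)\kappa(s')\dd s\dd s',\qquad
K=\frac{(\nu(s)\cdot\Delta X)(\nu(s')\cdot\Delta X)}{|\Delta X|^3}.
\end{equation}

We shall bound $D$ from below by testing with stream functions. For $\psi\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:test}
\Bigl|\int_\Gamma\kappa\,\partial_s\psi\dd s\Bigr|\le D\,\|\nabla^\perp\psi\|,\qquad
\|\nabla^\perp\psi\|^2\le\|\nabla\psi\|_{L^2}\|\nabla^2\psi\|_{L^2}.
\end{equation}
In Cartesian coordinates $(x,y)$, the second inequality yields
\begin{equation}\label{eq:aniso}
\|\nabla^\perp\psi\|\le C\|\Psi\|_{H^2}\,\ell^{-1/2}\vartheta^{-1}\qquad\text{for }\ \psi(x,y)=\Psi\Bigl(\frac x\ell,\frac y{\vartheta\ell}\Bigr),\quad 0<\vartheta\le1 .
\end{equation}
If $\Gamma$ consists of graphs $y_i(x)$ on the support of $\psi$, then, whatever their orientations,
\begin{equation}\label{eq:graphs}
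\int_\Gamma\kappa\,\partial_s\psi\dd s=\sum_i\int\Bigl(\frac{y_i'}{\sqrt{1+y_i'^2}}\Bigr)'\,\frac{\mathrm{d}}{\mathrm{d}x}\psi(x,y_i(x))\dd x .
\end{equation}
Finally, a curve with $\cK\le M$ can be cut into $\lceil10M\rceil$ arcs of total curvature at most $1/10$. Therefore
\begin{equation}\label{eq:density}
\operatorname{length}(\Gamma\cap B)\le3\lceil10M\rceil\,r\qquad\text{for every disc $B$ of radius $r$.}
\end{equation}

\subsection{Classical solutions}

A \emph{classical solution} is a family of Jordan curves with normal velocity $u_\Gamma\cdot\nu$ that admits, locally in time, a regular parametrization of class $C^\infty$ in space and time. It conserves $A$ and satisfies \eqref{eq:shortening}. We use the local theory in the following form.

\begin{proposition}[{\cite[Theorems~5.1 and~5.2]{MOS}}]\label{prop:local}
Every smooth Jordan curve is the initial curve of a classical solution on some interval $[0,T]$. There are also $\varepsilon_0,T_0,C_0>0$ with the following property. If the curve has a smooth parametrization within $H^2$-distance $\varepsilon\le\varepsilon_0$ of the standard unit circle, then the solution exists on $[0,T_0]$ and has parametrizations within $H^2$-distance $C_0\varepsilon$ of that circle.
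\end{proposition}

The second assertion is the Lipschitz dependence in \cite[Theorem~5.1]{MOS}, applied at the circle, which is stationary. Smoothness is stated there for $t>0$, and it extends to $t=0$ for smooth data as follows. The proof of \cite[Theorem~5.2]{MOS} shows that, for small $T$, the solution in $C([0,T];H^2)$ depends smoothly on the datum in $H^2$. The reparametrized equation commutes with shifts of the curve parameter. Differentiating with respect to the shift gives continuity of all spatial derivatives up to $t=0$, and the equation then gives the time derivatives.

\section{Global weak solutions}\label{sec:weak}

\subsection{Definition of weak solution}

A tether of vanishing thickness carries tension but does not contribute to the perimeter. We therefore include an energy $\cE\ge P(\Omega)$ among the unknowns.

\begin{definition}\label{def:weak}
Let $\Omega_0$ have finite area and perimeter. A \emph{weak solution} with initial set $\Omega_0$ consists of sets $\Omega(t)$ with $\chi\coloneqq\chi_\Omega\in C([0,\infty);L^1)$ and $\Omega(0)=\Omega_0$, a field $u\in L^2(0,\infty;\HH)$, and a right-continuous function $\cE$, with the following properties.
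\begin{enumerate}
\item[(i)] \textbf{Transport.} $\partial_t\chi+\nabla\cdot(\chi u)=0$ in the sense of distributions.
\item[(ii)] \textbf{Energy.} $\cE(0)=P(\Omega_0)$, $\ P(\Omega(t))\le\cE(t)$, and $\cE(t)+\int_s^t\|u\|^2\le\cE(s)$ for all $0\le s\le t$.
\item[(iii)] \textbf{Force balance.} For almost every $t$ and all $w\in\WW$,
\[
\bigl|\langle u(t),w\rangle-f_{\Omega(t)}(w)\bigr|\le3\bigl(\cE(t)-P(\Omega(t))\bigr)\|\nabla w\|_{L^\infty}.
\]
\end{enumerate}
We call $\cE-P(\Omega)$ the \emph{defect}.
\end{definition}

When the defect vanishes, (iii) is the weak form of \eqref{eq:force}. Since $\|\chi u\|_{L^1}\le|\Omega|^{3/4}\|u\|_{L^4}$, condition (i) implies that the area is conserved.

\subsection{Existence}

\begin{theorem}\label{thm:existence}
For every set $\Omega_0$ of finite area and perimeter and every $\varepsilon>0$, there is a weak solution with initial set $\Omega_0$ whose defect is at most $\varepsilon$ at all times.
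\end{theorem}

\begin{proof}
\textit{Step 1: Regularization.}
Fix $\delta>0$. For $\Phi\in\mathrm{id}+C^1_b$ with $\inf\det\nabla\Phi>0$, put $a=(\nabla\Phi)\tau$ on $\partial^*\Omega_0$, and define $u[\Phi]\in\WW$ by
\[
\langle u[\Phi],w\rangle+\delta\langle u[\Phi],w\rangle_\WW=-\int_{\partial^*\Omega_0}\frac{a\cdot(\nabla w)(\Phi)\,a}{|a|}\dd s\qquad(w\in\WW).
\]
Since $\WW\subset C^2_b$, the map $\Phi\mapsto u[\Phi]\circ\Phi\in C^1_b$ is locally Lipschitz. So $\partial_t\Phi=u[\Phi]\circ\Phi$, $\Phi(0)=\mathrm{id}$, has a local solution. It is the flow of the divergence-free field $u^\delta\coloneqq u[\Phi]$, hence an area-preserving diffeomorphism. For $\Omega^\delta\coloneqq\Phi(\Omega_0)$, the right-hand side above equals $f_{\Omega^\delta}(w)$, and $P(\Omega^\delta)=\int_{\partial^*\Omega_0}|a|\dd s$. Therefore
\begin{equation}\label{eq:regenergy}
\frac{\mathrm{d}}{\mathrm{d}t}P(\Omega^\delta)=-f_{\Omega^\delta}(u^\delta)=-\|u^\delta\|^2-\delta\|u^\delta\|_\WW^2 .
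\end{equation}
Moreover $\delta\|u^\delta\|_\WW\le CP(\Omega_0)$, so the solution is global.

\textit{Step 2: Compactness.}
By \eqref{eq:regenergy}, $\chi^\delta u^\delta$ is bounded in $L^2(0,\infty;L^1)$. Mollifying the transport equation at scale $r$, and testing it with a cutoff at scale $R$, we obtain
\[
\|\chi^\delta(t)-\chi^\delta(s)\|_{L^1}\le Cr+Cr^{-1}|t-s|^{1/2},\qquad
|\Omega^\delta(t)\setminus B_{2R}|\le|\Omega_0\setminus B_R|+Ct^{1/2}R^{-1}.
\]
Along a sequence $\delta\to0$, we thus have $\chi^\delta\to\chi$ in $L^1$ locally uniformly in time, and $u^\delta\rightharpoonup u$ in $L^2(0,\infty;\HH)$. By Helly's theorem we may assume that $P(\Omega^\delta(t))$ converges for every $t$. Let $\cE$ be the right-continuous version of the limit. Then (i) holds, and (ii) follows from lower semicontinuity.

\textit{Step 3: Force balance.}
Fix $w\in\WW$ and put $\lambda=3\|\nabla w\|_{L^\infty}$. The function $n\mapsto\lambda|n|+n\cdot(\nabla w(x))n/|n|$ is nonnegative and convex. Indeed, $\nabla w$ is trace free, so on the unit circle this function has the form $g(\theta)=\lambda+b\cos2(\theta-\theta_1)$ with $|b|\le\lambda/3$, and $g+g''\ge0$. By Reshetnyak's theorem \cite[Theorem~2.38]{AFP}, $\lambda P(\Omega)+f_\Omega(w)$ is lower semicontinuous in $L^1$. Since $\delta u^\delta\to0$ in $L^2(0,\infty;\WW)$, Fatou's lemma gives
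\[
\langle u,w\rangle\ge f_\Omega(w)-\lambda\bigl(\cE-P(\Omega)\bigr)\quad\text{for almost every }t .
\]
Applying this to $\pm w$, for $w$ in a countable dense set, proves (iii).

\textit{Step 4: Small defect.}
Since $\cE$ is right-continuous and $P(\Omega(t))$ is lower semicontinuous, the defect is upper semicontinuous from the right. It vanishes at $t=0$. If it ever exceeds $\varepsilon$, the infimum $t_1$ of such times is therefore positive, and the defect at $t_1$ is at least $\varepsilon$. Replace the solution on $[t_1,\infty)$ by one with initial set $\Omega(t_1)$. The result is again a weak solution, whose energy drops by at least $\varepsilon$ at $t_1$. The procedure stops after at most $P(\Omega_0)/\varepsilon$ repetitions.
\end{proof}

\subsection{Uniqueness theorem}

Let $\bar\Gamma(t)=\partial\bar\Omega(t)$, $0\le t\le T$, be a classical solution, with velocity $\bar u$ and characteristic function $\bar\chi$. Constants in this subsection depend only on this solution. Let $d$ be the signed distance to $\bar\Gamma$, positive outside, and choose $r>0$ so that $d$ is smooth on $\{|d|<3r\}$. Take smooth functions $\zeta$ and $b$ on $\R$ with these properties:
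\begin{itemize}
\item $\zeta(0)=1$ and $0\le\zeta(s)\le(1-s^2/r^2)_+$;
\item $b$ is odd and nondecreasing, $b(s)=s$ for $|s|\le r$, and $b$ is constant for $s\ge2r$.
\end{itemize}
Put $\xi=\zeta(d)\nabla d$, $\sigma=b(d)$ and $H=\nabla\cdot\xi$, so that $H$ extends the curvature of $\bar\Gamma$. As in \cite{FH}, the relative energy of a weak solution is
\begin{align*}
\cR&\coloneqq\bigl(\cE-P(\Omega)\bigr)+\int_{\partial^*\Omega}(1-\xi\cdot\nu)\dd s+\int|\chi-\bar\chi||\sigma|\dd x\\
&=\cE+\int\chi(\sigma-H)\dd x-\int\bar\chi\sigma\dd x .
\end{align*}
Note that
\begin{equation}\label{eq:coercive}
2(1-\xi\cdot\nu)=|\nu-\xi|^2+1-|\xi|^2,\qquad 1-|\xi|^2\ge\min\{d^2/r^2,1\}.
\end{equation}
The field $\bar u$ cannot be used in the force balance, so we mollify it.

\begin{lemma}\label{lem:mollify}
Let $0<\delta\le1/\mathrm{e}$ and $\lambda=\log(1/\delta)$. Let $w\in\WW$ be the mollification of $\bar u$ at scale $\delta$, and put $m=\partial_td+w\cdot\nabla d$ on $\{|d|\le2r\}$. Then
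\[
\|w-\bar u\|^2\le C\delta,\qquad|\nabla w|\le C\lambda,\qquad|\nabla m|\le C\lambda,\qquad|m|\le C\lambda(|d|+\delta),
\]
and $|\nabla^\perp d\cdot\nabla m|\le C\lambda(|d|+\delta^{1/2})$ on $\{|d|\le r\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:velocity}, $\bar u=E*g$, where $g=-\bar\chi\nabla H$ is bounded and compactly supported. The first estimate follows from Plancherel's theorem.

We have $w=E_\delta*g$, where $|\nabla^jE_\delta(x)|\le C_j(|x|+\delta)^{-1-j}$ and $|E_\delta(x)-E(x)|\le C\delta|x|^{-1}(|x|+\delta)^{-1}$. Hence $|w|\le C$, $|\nabla w|\le C\lambda$ and $|w-\bar u|\le C\delta\lambda$. Since $m=(w-\bar u)\cdot\nabla d$ on $\bar\Gamma$, the bounds for $\nabla m$ and $m$ follow.

The field $Z=\nabla^\perp\sigma$ is smooth, divergence free and tangent to $\bar\Gamma$. Therefore $(Z\cdot\nabla)g=-\bar\chi(Z\cdot\nabla)\nabla H$ is bounded, and
\[
(Z\cdot\nabla)w(x)=\bigl(E_\delta*(Z\cdot\nabla)g\bigr)(x)+\int\bigl((Z(x)-Z(y))\cdot\nabla\bigr)E_\delta(x-y)\,g(y)\dd y .
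\]
Both terms have gradient at most $C\lambda$, so $|\nabla(Z\cdot\nabla m)|\le C\lambda$. Along $\bar\Gamma$ we now know that $|m|\le C\delta\lambda$ and $|\partial_s^2m|\le C\lambda$, whence $|\partial_sm|\le C\delta^{1/2}\lambda$. Integrating in the normal direction gives the last estimate.
\end{proof}

\begin{theorem}\label{thm:unique}
There are $c,C>0$ such that every weak solution with $\cR(0)\le c$ satisfies
\[
\cR(t)+\frac12\int_0^t\|u-\bar u\|^2\le\cR(0)^{\exp(-Ct)},\qquad0\le t\le T .
\]
In particular, if $\Omega_0=\bar\Omega(0)$, then $\Omega=\bar\Omega$, $u=\bar u$ and $\cE=L(\bar\Gamma)$ on $[0,T]$.
\end{theorem}

\begin{proof}
\textit{Step 1: Relative energy inequality.}
Conditions (i) and (ii) give $\cR(t)\le\cR(0)+\int_0^tG$, where
\[
G=-\|u\|^2+\int\chi(\partial_t+u\cdot\nabla)(\sigma-H)\dd x-\int\bar\chi\,\partial_t\sigma\dd x .
\]
Fix a time at which (iii) holds, and let $\delta,\lambda,w,m$ be as in Lemma~\ref{lem:mollify}. By \eqref{eq:velocity}, $\int\bar\chi\,z\cdot\nabla(\sigma-H)=\langle\bar u,z\rangle$ and $\int\bar\chi\,z\cdot\nabla\sigma=0$ for $z\in\HH$. Hence
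\[
G=-\langle u-\bar u,u-w\rangle+I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=-\langle u,w\rangle-\int\chi(\partial_t+w\cdot\nabla)H\dd x,\qquad
I_2=\int(\chi-\bar\chi)\,b'(d)\,m\dd x,\\
I_3=\int(\chi-\bar\chi)(u-w)\cdot\nabla(\sigma-H)\dd x .
\end{gather*}
The first term of $G$ is at most $-\frac12\|u-\bar u\|^2-\frac12\|u-w\|^2+C\delta$. Lemma~\ref{lem:mollify} gives $I_2\le C\lambda(\cR+\delta)$.

\textit{Step 2: The interfacial term.}
Put $\dot\xi=\partial_t\xi+(w\cdot\nabla)\xi$. Then $(\partial_t+w\cdot\nabla)H=\nabla\cdot(\dot\xi-(\nabla w)\xi)$. The divergence theorem and (iii) give $I_1\le C\lambda(\cE-P(\Omega))-\int_{\partial^*\Omega}Q\dd s$, where
\[
Q=(\nu-\xi)\cdot(\nabla w)(\nu-\xi)+(\nu-\xi)\cdot\bigl(\dot\xi+(\nabla w)^\top\xi\bigr)+\xi\cdot\dot\xi .
\]
Direct differentiation shows that
\[
\dot\xi+(\nabla w)^\top\xi=\zeta'(d)\,m\nabla d+\zeta(d)\nabla m,\qquad\xi\cdot\dot\xi=\zeta(d)\zeta'(d)\,m .
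\]
Here $|\zeta'(d)|\le C|d|$. Split $\nabla m$ along $\nabla d$ and $\nabla^\perp d$. For the first component, use $|(\nu-\xi)\cdot\xi|\le1-\xi\cdot\nu$. For the second, use the last estimate of Lemma~\ref{lem:mollify} and Young's inequality. With \eqref{eq:coercive}, this yields $|Q|\le C\lambda(1-\xi\cdot\nu+\delta)$. Since $P(\Omega)\le\cR+C$, we obtain $I_1\le C\lambda(\cR+\delta)$.

\textit{Step 3: The cross term.}
Let $S=\{\chi\ne\bar\chi,\ |d|\le2r\}$. The symbol of $1/(2\pi|x|)$ is $1/|k|$, so
\[
I_3\le\frac12\|u-w\|^2+C\iint_{S\times S}\frac{\mathrm{d}x\dd y}{|x-y|}.
\]
For $z\in\bar\Gamma$, let $a(z)$ be the length of the part of $S$ on the normal segment through $z$. The integral of $|d|$ over that part is at least $a(z)^2/4$, so $\int_{\bar\Gamma}a^2\dd s\le C\cR$. Pairs with $|x-y|<\delta$ contribute at most $C\delta$ to the double integral. The projection onto $\bar\Gamma$ is Lipschitz on $\{|d|\le2r\}$, so the remaining pairs contribute at most
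\[
C\iint_{\bar\Gamma\times\bar\Gamma}\frac{a(z)a(z')}{|z-z'|+\delta}\dd s\dd s'\le C\lambda\int_{\bar\Gamma}a^2\dd s\le C\lambda\cR .
\]

\textit{Conclusion.}
At almost every time, and for every $\delta\le1/\mathrm{e}$, we have shown that
\[
G\le-\tfrac12\|u-\bar u\|^2+C_1\log(1/\delta)(\cR+\delta).
\]
Take $\delta_0>\cR(0)$ small and choose $\delta(t)=\delta_0^{\exp(-2C_1t)}$, which solves $\delta'=2C_1\delta\log(1/\delta)$. Then
\[
\cR(t)-\delta(t)+\frac12\int_0^t\|u-\bar u\|^2\le\int_0^tC_1\log(1/\delta)(\cR-\delta).
\]
Gronwall's lemma gives $\cR\le\delta$, so the left-hand side is nonpositive. Let $\delta_0\searrow\cR(0)$.
\end{proof}

\section{Equilibria of thin layers}\label{sec:layers}

We now turn to the dissipation inequality. This section studies several arcs that lie close together. From here on, $x$ and $y$ denote Cartesian coordinates.

\subsection{A maximum principle}

\begin{definition}
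Let $S(q)=q$ or $S(q)=q/\sqrt{1+q^2}$. A \emph{stack} on an open interval $I$ is a family $y_1\le\dots\le y_m$ of $C^1$ functions. Put
\[
h_k\coloneqq y_{k+1}-y_k,\qquad\Sigma_k\coloneqq\sum_{i\le k}S(y_i'),\qquad p_k\coloneqq\Sigma_k',\qquad p_0\coloneqq0 .
\]
The stack is \emph{balanced} if $\Sigma_m$ is affine on $I$ and, for each $k<m$, $\Sigma_k$ is affine on every component of $\{h_k>0\}$.
\end{definition}

Thus $p_k$ is the pressure in the $k$-th gap. It is constant while the gap is open, and $p_0,p_m$ are the two outer pressures.

\begin{lemma}\label{lem:stack}
For a balanced stack, $y_i\in W^{2,1}_{\mathrm{loc}}(I)$ for all $i$. Moreover, for $\lambda\ge\max\{p_0,p_m\}$, the following hold.
\begin{enumerate}
\item[\rm(i)] The function $A_\lambda\coloneqq\sum_{k=1}^{m-1}h_k\one_{\{p_k>\lambda\}}$ is concave.
\item[\rm(ii)] If $A_\lambda$ is affine, then $p_k\le\lambda$ almost everywhere, for all $k$.
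\item[\rm(iii)] If $y_m-y_1=o(|x-a|)$ at a finite endpoint $a$ of $I$, then $A_\lambda\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: The three assertions, assuming regularity.}
Since $h_k\ge0$, we have $h_k'=0$ on $\{h_k=0\}$ and $h_k''=0$ almost everywhere on that set. So multiplying $h_k$ by the characteristic function of a union of components of $\{h_k>0\}$ commutes with taking two derivatives. Summation by parts gives
\[
A_\lambda''=\sum_{k=1}^{m-1}h_k''\one_{\{p_k>\lambda\}}=\sum_{i=1}^my_i''\bigl(\one_{\{p_{i-1}>\lambda\}}-\one_{\{p_i>\lambda\}}\bigr).
\]
Now $S'(y_i')y_i''=p_i-p_{i-1}$ and $S'>0$. Hence each term is nonpositive, and it is negative if exactly one of $p_{i-1},p_i$ exceeds $\lambda$. This proves (i) and (ii). In case (iii), $A_\lambda$ is concave, nonnegative and $o(|x-a|)$, so it vanishes.

\textit{Step 2: Regularity.}
We use induction on $m$, the case $m=1$ being clear. Let $Z=\{y_1=y_m\}$. Near a point outside $Z$, the stack splits into two smaller balanced stacks. It is therefore of class $W^{2,1}_{\mathrm{loc}}$ on $I\setminus Z$, and we may assume that $Z\neq\emptyset$.

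Every component $J$ of $I\setminus Z$ has an endpoint in $Z$. Step~1, applied on $J$, gives $p_k\le\max\{0,p_m\}$ there. The continuous function $g_k=\Sigma_k-\frac km\Sigma_m$ vanishes on $Z$ and satisfies $g_k'\le|p_m|$ on $J$. Hence $g_k'$ is integrable near each endpoint of $J$ that lies in $Z$, and $\int_J|g_k'|\le2|p_m||J|$ if both do. Summing over $J$, we find $g_k\in W^{1,1}_{\mathrm{loc}}(I)$. The same then holds for $S(y_i')=\Sigma_i-\Sigma_{i-1}$.
\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:liouville}
Consider a balanced stack on $\R$ with $S(q)=q$ and $|y_i'|\le C(1+|x|)^{1/4}$. Then every $y_i$ is affine.
\end{lemma}

\begin{proof}
The affine function $\Sigma_m$ grows sublinearly, so it is constant. After subtracting a common affine function, we may assume that $\sum_iy_i=0$. For $1\le k<m$, put $w_k=-\sum_{i\le k}y_i$. Then $w_k\ge0$, with equality exactly on $Z=\{y_1=y_m\}$. The function $A_0$ is concave and nonnegative on $\R$, hence constant. By Lemma~\ref{lem:stack}(ii), $w_k''=-p_k\ge0$.

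Fix $z\notin\partial Z$ and define $\tilde y_i(s)=s^2y_i(z+1/s)$. This transformation preserves order and maps polynomials of degree at most two to such polynomials. So it produces a balanced stack on each of the half-lines $\pm s>0$. With $x=z+1/s$, its pressures are
\[
\tilde p_k(s)=-2\Bigl(w_k(x)+w_k'(x)(z-x)+\tfrac12w_k''(x)(z-x)^2\Bigr).
\]
For large $|s|$, they are negative if $z\notin Z$, and zero if $z$ is interior to $Z$. Thus the concave nonnegative function $\tilde A_0$ vanishes for large $|s|$, and hence identically. Lemma~\ref{lem:stack}(ii) gives $\tilde p_k\le0$ almost everywhere.

Let $z$ range over a countable dense set. For almost every $x$, the quadratic polynomial in $z$ above is then nonnegative on $\R$, so $w_k'^2\le2w_kw_k''$. This implies that $\sqrt{1+w_k}$ is convex. It also grows sublinearly, so it is constant.
\end{proof}

\subsection{A H\"older estimate independent of the gaps}

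\begin{proposition}\label{prop:holder}
For every $M$ there are $\theta_0\in(0,1)$ and $C$ with the following property. Let $\Gamma$ be a smooth Jordan curve with $\cK\le M$, $D\le1$ and $\int_{\Gamma\cap B_2}|\kappa|\dd s\le\theta_0$. Then $|\tau(s)-\tau(s')|\le C|s-s'|^{1/4}$ along every subarc contained in $B_1$.
\end{proposition}

\begin{proof}
\textit{Step 1: Choice of scales.}
For a subarc of $\Gamma\cap B_2$, let $\ell$ be its length, $\vartheta$ the distance between the unit tangents at its ends, and $d$ its distance from $\partial B_2$. Let $\Lambda$ be the supremum of $\vartheta(d/\ell)^{1/4}$ over all such subarcs. If the assertion fails, there are curves $\Gamma_n$ with $\int_{\Gamma_n\cap B_2}|\kappa|\to0$ and $\Lambda_n\to\infty$. Choose subarcs $\gamma_n$ attaining at least half of $\Lambda_n$. For these, omitting the index $n$,
\begin{equation}\label{eq:scales}
\vartheta\to0,\qquad\ell/d\to0,\qquad\ell^{1/2}\vartheta^{-2}\to0 .
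\end{equation}
Along every subarc within distance $d/2$ of $\gamma_n$, we have
\begin{equation}\label{eq:normalized}
|\tau(s)-\tau(s')|\le4\vartheta\bigl(|s-s'|/\ell\bigr)^{1/4}.
\end{equation}

\textit{Step 2: Blow-up.}
Place the origin at the initial point of $\gamma_n$, with the $x$-axis along its tangent. Rescale $x$ by $\ell$ and $y$ by $\vartheta\ell$. By \eqref{eq:normalized}, the continuation of $\gamma_n$ becomes a graph that is bounded in $C^{1,1/4}$ on each bounded interval.

Consider any other points of $\Gamma_n$ that stay bounded after rescaling. Before rescaling, the arc of length $2\ell$ centered at such a point lies within $O(\vartheta\ell)$ of its tangent line, and it does not cross the first graph. Its slope is therefore $O(\vartheta)$, and it too continues to a graph with such bounds. By \eqref{eq:density}, the number of these graphs is bounded.

Along a subsequence, the rescaled curves thus converge locally in $C^1$ to a stack $y_1\le\dots\le y_m$ on $\R$ with $|y_i'|\le C(1+|x|)^{1/4}$. One of its members satisfies $|y_i'(1)-y_i'(0)|=1$.

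\textit{Step 3: The limit is balanced.}
Suppose that $h_k(x_0)>0$, or that $k=m$. Take $\Psi=\phi(x)\zeta(y)$, where $\phi$ is supported close to $x_0$, and $\zeta\in C_c^\infty$ equals $1$ near $y_1(x_0),\dots,y_k(x_0)$ and $0$ near the remaining values $y_i(x_0)$. By \eqref{eq:test}--\eqref{eq:graphs},
\[
\frac\vartheta\ell\,\Bigl|\sum_{i\le k}\int y_i'\phi''\dd x+o(1)\Bigr|\le C\ell^{-1/2}\vartheta^{-1}.
\]
By \eqref{eq:scales}, the sum vanishes. So the stack is balanced with $S(q)=q$, which contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\section{Curves with small dissipation}\label{sec:small}

Throughout this section $M$ is fixed, and $\theta_0$ is the constant of Proposition~\ref{prop:holder}.

\subsection{Limit curves and their pressure}

We call a sequence $(\Gamma_n)$ of smooth Jordan curves \emph{admissible} if
\[
\cK(\Gamma_n)\le M,\qquad L(\Gamma_n)\ge1,\qquad D(\Gamma_n)\to0 .
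\]
Rigid motions and magnifications preserve admissibility.

Cut $\Gamma_n$ into $\lceil10M\rceil$ arcs of total curvature at most $1/10$, and parametrize them by arclength. Along a subsequence, each arc either leaves every compact set or converges locally uniformly. By Helly's theorem we may assume that the tangents converge almost everywhere. We may also assume that the measures $|\kappa|\dd s$ converge vaguely to a measure $\mu$. We then call the sequence \emph{convergent}.

The limit arcs have tangents of bounded variation, and may be unbounded or reduce to points. Let $\Gamma_\infty$ be their union, and let $\mathsf T$ be the sum of the matrix-valued measures $\tau\otimes\tau\dd s$ carried by them. The curves $\Gamma_n$ are connected, and their diameters are bounded below by \eqref{eq:density}. So $\Gamma_\infty$ has no isolated points, and $\Gamma_\infty=\supp\mathsf T$. A \emph{face} is a component of $\R^2\setminus\Gamma_\infty$.

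The divergence of $\mathsf T$ is a measure, being the limit of $-\kappa\nu\delta_{\Gamma_n}$. Since $D\to0$, it annihilates divergence-free test fields. Hence
\begin{equation}\label{eq:pressure}
\nabla\cdot\mathsf T=\nabla p
\end{equation}
for a function $p\in BV_{\mathrm{loc}}$, which is constant on each face.

A point $a$ is \emph{singular} if $\mu(\{a\})\ge\theta_0$. There are finitely many singular points. Away from them, Proposition~\ref{prop:holder} shows that the arcs converge in $C^1$. A face is \emph{wide} at a point $a$, or at infinity, if it contains the part of an open sector close to $a$, or close to infinity.

\begin{lemma}\label{lem:dichotomy}
For a convergent admissible sequence with $\Gamma_\infty\ne\emptyset$, either some face is bounded and convex, or every face that is wide at infinity is convex.
\end{lemma}

\begin{proof}
\textit{Step 1: The pressure near a point.}
Near $a\in\Gamma_\infty$, the set $\Gamma_\infty$ consists of finitely many arcs issuing from $a$, each with an initial direction. Choose coordinates with origin $a$ and the positive $x$-axis along one of these directions. The arcs with this direction are $C^1$ graphs over an interval $(0,\rho)$, and their slopes tend to $0$ as $x\to0$. Being limits of disjoint graphs, they can be ordered into a stack.

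The second component of \eqref{eq:pressure} shows that this stack is balanced with $S(q)=q/\sqrt{1+q^2}$. It also shows that, wherever the $k$-th gap is open, $p_k$ is the pressure in that gap minus the pressure below the stack. By Lemma~\ref{lem:stack}, no gap has a higher pressure than both faces adjacent to the stack, and these are wide at $a$. So, near $a$, the function $p$ is at most the largest pressure of the finitely many faces that are wide at $a$.

\textit{Step 2: The pressure near infinity.}
In the same way, the unbounded arcs with a given asymptotic direction form a balanced stack over an interval $(R,\infty)$. Here $\Sigma_m$ is affine and bounded, so $p_m=0$. Thus all faces that are wide at infinity have the same pressure $p_\infty$.

Suppose that $A_\lambda(x_0)>0$ for some $\lambda>0$. A nonnegative concave function on $(R,\infty)$ is nondecreasing, so at every $x>x_0$ some $p_k$ exceeds $\lambda$. This is impossible, because the $\Sigma_k$ have bounded variation. Hence $p\le p_\infty$ outside a large disc.

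\textit{Step 3: Faces of maximal pressure are convex.}
By Steps~1 and~2 and compactness, $p$ attains its supremum $p^*$ on some face. The measure $\mathsf T+(p^*-p)I$ is symmetric, nonnegative and divergence free. It is therefore the cofactor matrix of $\nabla^2W$ for a convex function $W$.

Let $F$ be any face on which $p=p^*$. Then $W$ is affine on $F$. Being convex, $W$ is also affine on the convex hull of $F$. So $\mathsf T$ vanishes on this open set, which therefore misses $\Gamma_\infty$ and equals $F$.

\textit{Conclusion.}
If $p^*>p_\infty$, such a face $F$ is bounded. If $p^*=p_\infty$, Step~3 applies to every face that is wide at infinity.
\end{proof}

\begin{lemma}\label{lem:mass}
If some face $F$ is bounded and convex, then $\mu(\R^2\setminus\{a\})\ge\theta_0$ for every point $a$.
\end{lemma}

\begin{proof}
We may assume that no point other than $a$ is singular. Near $b\in\partial F\setminus\{a\}$, the set $\Gamma_\infty$ is a union of $C^1$ limits of subarcs of $\Gamma_n$ passing through $b$. These do not cross, so they form a stack. Since $F$ is convex, $\partial F$ coincides near $b$ with its top or bottom member. By lower semicontinuity, the curvature measure of $\partial F\setminus\{a\}$ is dominated by $\mu$. A closed convex curve with one point removed has total curvature at least $\pi$.
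\end{proof}

\subsection{Convex faces do not leak}

Equation \eqref{eq:pressure} has many noncircular solutions, such as two tangent circles. The next proposition is where we use that $\Gamma_n$ is a single Jordan curve. Its cone condition can always be met with small angles, because $F$ is convex.

\begin{proposition}\label{prop:noleak}
Let $(\Gamma_n)$ be a convergent admissible sequence with a bounded convex face $F$, and let $z_*\in F$. Let $0<\beta<\beta'<\pi/2$. Assume that, near each $a\in\partial F$, the face $F$ contains the open cone with vertex $a$, half-angle $\beta'$ and axis pointing to $z_*$. Then, for large $n$, the whole curve $\Gamma_n$ is a radial graph $\varrho_n(\omega)$ about $z_*$, with $|\varrho_n'|\le\varrho_n\cot\beta$.
\end{proposition}

\begin{proof}
We prove the statement for sequences with $\mu(\R^2)<N\theta_0$, by induction on $N$. For $N=0$ there is nothing to prove. Assume the statement for $N-1$.

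Consider any blow-up $(\Gamma_n-z_n)/r_n$, possibly rotated, with $z_n\in\Gamma_n$, $z_n\to a$ and $r_n\to0$. Its limit curvature measure has mass at most $\mu(\{a\})$, which is less than $(N-1)\theta_0$ by Lemma~\ref{lem:mass}. The lengths of the magnified curves tend to infinity, so by the induction hypothesis their limit has no bounded convex face. Lemma~\ref{lem:dichotomy} gives:
\begin{equation}\label{eq:star}
\text{in the limit of any such blow-up, every face that is wide at infinity is convex.}
\end{equation}

\textit{Step 1: The nearest steep point.}
Let $\varrho_n(\omega)\in(0,\infty]$ be the distance from $z_*$ to the first point of $\Gamma_n$ on the ray with polar angle $\omega$. This function is lower semicontinuous. We call that first point \emph{steep} if the tangent line there makes an angle at most $\beta$ with the ray. If it is not steep, then $\varrho_n$ is smooth near $\omega$ and $|\varrho_n'|<\varrho_n\cot\beta$.

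Suppose that $\Gamma_n$ has no steep point. Then the nonempty set $\{\varrho_n<\infty\}$ is open and closed. So $\Gamma_n$ contains a closed radial graph, and must coincide with it. It remains to exclude the existence of steep points along a subsequence.

Let $t_n$ be the infimum of their distances from $z_*$. It is attained at a steep point $z_n$. Indeed, a limit of minimizing steep points is the first point on its ray, since an earlier first point would not be steep and would block the neighboring rays.

The function $\log\min\{\varrho_n,t_n\}$ is Lipschitz with constant $\cot\beta$, and its minimum is $\log\dist(z_*,\Gamma_n)$. Along a subsequence it converges uniformly. The star-shaped open set below the limit graph misses $\Gamma_\infty$, so it lies in $F$. Hence $z_n\to a$ for some $a\in\partial F$.

Use polar coordinates $(r,\varphi)$ centered at $z_n$, with $\varphi=0$ pointing to $z_*$. By the Lipschitz bound, there is a fixed small $\rho>0$ such that
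\begin{equation}\label{eq:freecone}
\Gamma_n\cap\{0<r\le\rho,\ |\varphi|\le\beta/2\}=\emptyset .
\end{equation}
For $\alpha\in(\beta,\beta')$, let
\[
r_n(\alpha)\coloneqq\max\{r:\ (r,\varphi)\in\Gamma_n,\ r\le\rho,\ |\varphi|\le\alpha\}.
\]
This is nondecreasing in $\alpha$, and it is positive because $z_n$ is steep. If $\rho$ is small enough, the cone condition at $a$ gives $r_n(\alpha)\to0$.

\textit{Step 2: Separation of scales.}
We claim that
\begin{equation}\label{eq:separation}
r_n(\alpha')/r_n(\alpha)\to0\qquad\text{whenever }\alpha'<\alpha .
\end{equation}
Consider any convergent subsequence of the blow-up at $z_n$ with scale $r_n(\alpha)$. By \eqref{eq:freecone} and the definition of $r_n(\alpha)$, its limit misses the connected open set
\[
\{r>1,\ |\varphi|<\alpha\}\cup\{r>0,\ |\varphi|<\beta/2\}.
\]
The face containing this set is wide at infinity, so it is convex by \eqref{eq:star}. It therefore contains the whole cone $\{r>0,\ |\varphi|<\alpha\}$. This proves \eqref{eq:separation}.

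The curve can thus enter the cone only by turning slowly over many scales. The remaining steps show that this violates the force balance.

\textit{Step 3: A range of scales with little curvature.}
By Helly's theorem, we may assume that $\int_{\Gamma_n\cap\{r\le r_n(\alpha)\}}|\kappa|\dd s$ converges for each $\alpha$. The limit is nondecreasing in $\alpha$. Fix a point $\alpha_0\in(\beta,\beta')$ at which it is differentiable.

For each large integer $j$, choose $\eta\le1/j$ so small that the limit increases by at most $C\eta/j$ between consecutive points of the grid $\alpha_0+\eta i/j$, $|i|\le3j$. Next choose $n=n(j)$ so large that three conditions hold: the same bound holds for $\Gamma_n$ with $2C$ in place of $C$; the radii $r_n$ at consecutive grid points have ratio at least $j$; and $D(\Gamma_n)\le\eta^3$. Asymptotic notation now refers to $j\to\infty$.

Put $R_i=r_n(\alpha_0+i\eta)$ for $i=-3,\dots,3$, and $\mathcal A=\{R_{-3}<r<R_3\}$. We have the following properties.
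\begin{enumerate}
\item[(a)] $R_{i+1}/R_i\ge j^j$.
\item[(b)] The total curvature of $\Gamma_n$ in $\mathcal A$ is $O(\eta)$. In any subannulus whose radii have ratio at most $j^2$, it is $O(\eta/j)$.
\item[(c)] $\Gamma_n$ misses $\{R_i<r\le\rho,\ |\varphi|\le\alpha_0+i\eta\}$ for each $i$.
\item[(d)] $\Gamma_n$ contains a point $q$ with $r=R_{-1}$ and $\alpha_0-2\eta<|\varphi|\le\alpha_0-\eta$.
\end{enumerate}
After a reflection, $q$ has $\varphi>0$. Take Cartesian coordinates with the positive $x$-axis along $\varphi=\alpha_0$, and let
\[
V=\{R_{-1}/2\le x\le R_1,\ |y|\le3\eta x\}.
\]
Then $q\in V$.

Consider a component of $\Gamma_n\cap\mathcal A$ that meets $V$. By (b), its direction is constant up to $O(\eta)$. By (c), it does not cross the ray $\varphi=\alpha_0-3\eta$. Its slope must therefore be $O(\eta)$. So it contains a graph $y(x)$ over $[R_{-2},2R_2]$ with $y\ge-4\eta x$. By \eqref{eq:density}, the number of these graphs is bounded.

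For each of them put $v=y/(\eta x)$ and $\vartheta=y'/\eta$. By (b), $\vartheta$ is bounded and has bounded total variation, and its variation on any interval $[x/j,x]$ is $O(1/j)$. Since $(y-xy')'=-xy''$,
\[
v-\vartheta=\frac cx-\frac1x\int_{R_{-2}}^xt\,\vartheta'(t)\dd t,\qquad c\coloneqq R_{-2}\bigl(v(R_{-2})-\vartheta(R_{-2})\bigr)\ge-CR_{-2}.
\]
Splitting the integral at $x/j$ shows that the last term is $O(1/j)$. Therefore
\begin{equation}\label{eq:aligned}
v=\vartheta+\frac{c_+}x+o(1)\qquad\text{uniformly for }R_{-1}/2\le x\le2R_2 .
\end{equation}
As the graph meets $V$, the number $x_*\coloneqq\max\{c_+,R_{-1}\}$ is at most $CR_1$.

\textit{Step 4: The test function.}
Fix $g\in C_c^\infty(0,1)$ with $g\ge0$ and $\int g=1$. Let $\phi$ be a cutoff supported in $(R_{-1}/2,2R_2)$, equal to $1$ on $[R_{-1},R_2]$, with $|\phi^{(k)}|\le C_kx^{-k}$. Put
\[
\psi(x,y)=\phi(x)\,x\,g\Bigl(\frac y{\eta x}\Bigr).
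\]
Decompose $\psi$ dyadically in $x$. By \eqref{eq:aniso}, the piece at scale $\ell$ contributes at most $C\ell^{1/2}/\eta$ to $\|\nabla^\perp\psi\|$. Hence \eqref{eq:test} gives
\begin{equation}\label{eq:upper}
\frac1\eta\Bigl|\int_{\Gamma_n}\kappa\,\partial_s\psi\dd s\Bigr|\le\frac{CD(\Gamma_n)}{\eta^2}\to0 .
\end{equation}

We now compute this quantity from \eqref{eq:graphs}. By (c), $\Gamma_n\cap\supp\psi\subset V$, so only the graphs of Step~3 contribute. Along each of them,
\[
\frac{\mathrm{d}}{\mathrm{d}x}\psi(x,y(x))=\phi\bigl(g(v)+g'(v)(\vartheta-v)\bigr)+x\phi'g(v).
\]
This expression is bounded, and it vanishes for $x>R_1$. By \eqref{eq:aligned}, it also vanishes for $x\le x_*/C$ if $C$ is a large constant, and it equals $g(\vartheta)+o(1)$ on $[j^{1/2}x_*,R_2]$. On the intermediate interval $[x_*/C,j^{1/2}x_*]$, the variation of $\vartheta$ is $o(1)$. So the contribution of this graph to $\eta^{-1}\int\kappa\,\partial_s\psi\dd s$ is
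\[
\int_{\vartheta(x_*)}^{\vartheta(R_2)}g+o(1)=\int_{\vartheta(x_*)}^\infty g+o(1).
\]
In the last equality we used $v(R_2)\ge1$, which follows from (c), together with \eqref{eq:aligned}.

Every contribution is thus at least $-o(1)$. For the graph through $q$, we have $-3\le v\le-1$ at a point $x=(1+o(1))R_{-1}$. By \eqref{eq:aligned}, it follows that $x_*\le CR_{-1}$ and $\vartheta(x_*)\le-1+o(1)$. This graph contributes $1+o(1)$, which contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The dissipation inequality}

We first record the estimate near the circle, using the expansion of Fuglede \cite{fuglede}.

\begin{lemma}\label{lem:near}
Let $\Gamma$ be a smooth radial graph $\varrho=1+v$ about the barycenter of its interior. Suppose that $A=\pi$ and that $\|v\|_{C^1}$ is sufficiently small. Then
\[
c\|v\|_{H^1}^2\le L-2\pi\le C\|v\|_{H^1}^2\le C'D^2 .
\]
\end{lemma}

\begin{proof}
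The constraints are $\int\varrho^2\dd\omega=2\pi$ and $\int\varrho^3\mathrm{e}^{\mathrm{i}\omega}\dd\omega=0$. They show that the Fourier coefficients of $v$ of orders $0$ and $\pm1$ are $O(\|v\|_{L^2}^2)$. So $Q\coloneqq\int(v'^2-v^2)\dd\omega$ is comparable to $\|v\|_{H^1}^2$. Expanding the length gives $L-2\pi=\frac12Q+O(\|v\|_{C^1}\|v\|_{H^1}^2)$, which proves the first two inequalities.

For the third, take $\psi=\zeta(r)g(\omega)$, where $\zeta$ is a cutoff equal to $1$ near $r=1$, and $g$ is the periodic primitive of $\varrho^2-1$ with mean zero. Then $\|\nabla^\perp\psi\|\le C\|v\|_{H^1}$. Moreover, $\int\kappa\,\partial_s\psi\dd s$ is the first variation of $L$ in the direction $\varrho-1/\varrho$:
\[
\int\kappa\,\partial_s\psi\dd s=\int\frac{\varrho^2-1+\varrho'^2(1+\varrho^{-2})}{\sqrt{\varrho^2+\varrho'^2}}\dd\omega=2Q+O(\|v\|_{C^1}\|v\|_{H^1}^2).
\]
Here we used $\int(\varrho^2-1)\dd\omega=0$. Now \eqref{eq:test} gives $\|v\|_{H^1}\le CD$.
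\end{proof}

\begin{theorem}\label{thm:gap}
Let $M\ge2\pi$.
\begin{enumerate}
\item[\rm(i)] For every $\varepsilon>0$ there is $\delta=\delta(M,\varepsilon)>0$ with the following property. If a smooth Jordan curve satisfies $\cK\le M$ and $LD^2\le\delta$, then its rescaling to length $2\pi$ satisfies $\int(\kappa-1)^2\dd s\le\varepsilon$.
\item[\rm(ii)] There is $c(M)>0$ such that every smooth Jordan curve with $\cK\le M$ satisfies
\[
L^2D^2\ge c(M)\bigl(L-2\sqrt{\pi A}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements are scale invariant. For (i), consider a convergent admissible sequence with $L(\Gamma_n)=2\pi$ and $0\in\Gamma_n$. It suffices to prove that $\kappa_n\to1$ in $L^2$.

\textit{Step 1: Convergence in $C^1$.}
The set $\Gamma_\infty$ is compact and nonempty, so its unbounded face is not convex. By Lemma~\ref{lem:dichotomy}, some face $F$ is bounded and convex. By Proposition~\ref{prop:noleak}, the curves $\Gamma_n$ are uniformly Lipschitz radial graphs about a point of $F$.

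Their arclength parametrizations therefore converge to an injective parametrization $X$ of $\partial F=\Gamma_\infty$. It is again by arclength, because the tangents converge almost everywhere. There are now only two faces, and \eqref{eq:pressure} says that $X''$ is a constant multiple of $\nu$. Hence $\partial F$ is a unit circle.

Apply Proposition~\ref{prop:noleak} again, with $z_*$ the center of this circle and $\beta$ arbitrarily close to $\pi/2$. This shows that $\Gamma_n$ converges to the circle in $C^1$.

\textit{Step 2: Convergence of the curvature.}
Fix a small $\eta>0$. Using a continuous cutoff, split the kernel in \eqref{eq:Dformula} into a part supported in $|s-s'|\le2\eta$ and a part supported in $|s-s'|\ge\eta$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. On the first region and for large $n$,
\[
|K_n(s,s')|\le\frac{C}{|s-s'|}\Bigl(\operatorname*{osc}_{[s,s']}\tau_n\Bigr)^2\le C\eta\,\mathcal M\kappa_n(s).
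\]
So the first part contributes at most $C\eta M\int\kappa_n^2$ in absolute value.

On the second region $K_n$ converges uniformly, while $\kappa_n\dd s\rightharpoonup\mathrm{d}s$ as measures. For the unit circle, the whole second term in \eqref{eq:Dformula} equals $-2$. So the second part contributes $-2+O(\eta)+o(1)$. Since $D\to0$, we obtain
\[
\Bigl(\frac1\pi-C\eta M\Bigr)\limsup_{n\to\infty}\int\kappa_n^2\dd s\le2+C\eta .
\]
Letting $\eta\to0$ gives $\limsup\int\kappa_n^2\le2\pi$. As $\int\kappa_n=2\pi$, this proves (i).

\textit{Conclusion.}
Choose $\varepsilon$ so small that the conclusion of (i) makes Lemma~\ref{lem:near} applicable after rescaling to area $\pi$. If $LD^2\le\delta(M,\varepsilon)$, that lemma gives (ii). Otherwise $L^2D^2\ge\delta(M,\varepsilon)L$, and (ii) holds as well.
\end{proof}

\section{Relaxation to a circle}\label{sec:relax}

We now combine Theorem~\ref{thm:gap} with the uniqueness theorem. For a weak solution, let $\mathcal G_M$ be the set of times at which the defect vanishes and $\Omega(t)$ is bounded by a smooth Jordan curve with $\cK\le M$. The solution may be singular at all other times.

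\begin{theorem}\label{thm:relax}
For every $M$ there is $C(M)$ with the following property. Suppose that, for a weak solution with initial set $\Omega_0$, the set $\mathcal G_M$ has outer measure greater than $C(M)P(\Omega_0)^2$. Then there is $t_*\in\mathcal G_M$ such that the solution is classical on $[t_*,\infty)$. As $t\to\infty$, the curve $\Gamma(t)$ converges exponentially in $C^1$ to a fixed circle enclosing the area $|\Omega_0|$.
\end{theorem}

\begin{proof}
By parabolic scaling we may assume that $|\Omega_0|=\pi$.

\textit{Step 1: Constants.}
Let $\varepsilon_0,T_0,C_0$ be as in Proposition~\ref{prop:local}. Fix $\varepsilon_1\le\varepsilon_0$ so small that every curve of area $\pi$ within $H^2$-distance $C_0\varepsilon_1$ of the unit circle has $\cK\le4\pi$ and $L\le4\pi$, and satisfies the hypotheses of Lemma~\ref{lem:near}. Call a smooth curve of area $\pi$ \emph{round} if, after a rigid motion, its constant-speed parametrization is within $H^2$-distance $\varepsilon_1$ of the unit circle.

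By Theorem~\ref{thm:gap}(i), there is $\delta_0>0$ such that every curve of area $\pi$ with $\cK\le4\pi$ and $LD^2\le\delta_0$ is round. There is also $\delta_1=\delta_1(M)>0$ such that every curve of area $\pi$ with $\cK\le M$ and $LD^2\le\delta_1$ is round and satisfies
\begin{equation}\label{eq:deficit}
L-2\pi\le\frac{\delta_0T_0}{8\pi}.
\end{equation}
We take $C(M)=1/\delta_1$.

\textit{Step 2: A round time.}
By the energy inequality, the set of times with $P(\Omega_0)\|u\|^2>\delta_1$ has measure at most $P(\Omega_0)^2/\delta_1$. So there is $t_*\in\mathcal G_M$ outside this set at which the force balance holds. The defect vanishes at $t_*$, hence $u(t_*)=u_{\Gamma(t_*)}$. Therefore $LD^2\le\delta_1$, and $\Gamma(t_*)$ is round and satisfies \eqref{eq:deficit}.

\textit{Step 3: Continuation.}
By Proposition~\ref{prop:local}, a classical solution starting from $\Gamma(t_*)$ exists on $[t_*,t_*+T_0]$, with $\cK\le4\pi$ and $L\le4\pi$. By Theorem~\ref{thm:unique}, the weak solution coincides with it and has no defect. From \eqref{eq:shortening} and \eqref{eq:deficit},
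\[
\int_{t_*+T_0/2}^{t_*+T_0}LD^2\dd t\le\frac{\delta_0T_0}2 .
\]
So $LD^2\le\delta_0$ at some time in the interior of this interval. At that time the curve is again round, and \eqref{eq:deficit} still holds. Repeating the argument shows that the solution is classical on $[t_*,\infty)$ and stays within $H^2$-distance $C_0\varepsilon_1$ of a unit circle.

\textit{Conclusion.}
By Lemma~\ref{lem:near} and \eqref{eq:shortening}, $L-2\pi$ decays exponentially. So does $\|v\|_{H^1}$, where $1+v$ is the radial function about the barycenter. Since $v$ is bounded in $H^2$, interpolation gives exponential decay in $C^1$. Finally, the barycenter has velocity $\pi^{-1}\int_\Omega u\dd x=O(D)$, and $\int_t^{t+1}D\le(L(t)-2\pi)^{1/2}$. Hence the barycenter converges exponentially.
\end{proof}

For the classical problem this gives the following description of all solutions.

\begin{corollary}\label{cor:classical}
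Let $\Gamma(t)$, $0\le t<T_{\max}$, be the maximal classical solution starting from a smooth Jordan curve of length $L_0$ and area $A$. For every $M\ge2\pi$, put $\Theta_M(t)\coloneqq|\{s\in[0,t):\cK(\Gamma(s))\le M\}|$. Then
\[
L(t)-2\sqrt{\pi A}\le\bigl(L_0-2\sqrt{\pi A}\bigr)\exp\Bigl(-\frac{c(M)\,\Theta_M(t)}{L_0^2}\Bigr).
\]
Moreover, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $T_{\max}=\infty$, and $\Gamma(t)$ converges exponentially in $C^1$ to a circle.
\item[\rm(ii)] $\Theta_M(T_{\max})\le C(M)L_0^2$ for every $M$.
\end{enumerate}
In particular, a global solution that does not converge to a circle has, for every $M$, total curvature greater than $M$ outside a set of times of finite measure.
\end{corollary}

\begin{proof}
The estimate follows from \eqref{eq:shortening} and Theorem~\ref{thm:gap}(ii). By Theorems~\ref{thm:existence} and~\ref{thm:unique}, the classical solution is the restriction to $[0,T_{\max})$ of a weak solution, which has no defect on that interval. If (ii) fails for some $M$, then in Step~2 of the preceding proof we can choose $t_*<T_{\max}$. This gives (i).
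\end{proof}

\begin{thebibliography}{99}

\bibitem{abels}
{\sc H.~Abels}, {\em On generalized solutions of two-phase flows for viscous incompressible fluids}, Interfaces Free Bound., 9 (2007), pp.~31--65.

\bibitem{alexander}
{\sc J.~C. Alexander, A.~J. Bernoff, E.~K. Mann, J.~A. Mann, Jr., J.~R. Wintersmith, and L.~Zou}, {\em Domain relaxation in Langmuir films}, J. Fluid Mech., 571 (2007), pp.~191--219.

\bibitem{AFP}
{\sc L.~Ambrosio, N.~Fusco, and D.~Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BBDK}
{\sc A.~L. Bertozzi, M.~P. Brenner, T.~F. Dupont, and L.~P. Kadanoff}, {\em Singularities and similarities in interface flows}, in Trends and perspectives in applied mathematics, Springer, 1994, pp.~155--208.

\bibitem{chemin}
{\sc J.-Y. Chemin}, {\em Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup., 26 (1993), pp.~517--542.

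\bibitem{CDR}
{\sc R.~Connelly, E.~D. Demaine, and G.~Rote}, {\em Straightening polygonal arcs and convexifying polygonal cycles}, Discrete Comput. Geom., 30 (2003), pp.~205--239.

\bibitem{CENV}
{\sc P.~Constantin, T.~Elgindi, H.~Nguyen, and V.~Vicol}, {\em On singularity formation in a Hele-Shaw model}, Comm. Math. Phys., 363 (2018), pp.~139--171.

\bibitem{EL}
{\sc T.~Eiter and R.~Lasarzik}, {\em Existence of energy-variational solutions to hyperbolic conservation laws}, Calc. Var. Partial Differential Equations, 63 (2024).

\bibitem{FJL}
{\sc E.~Feireisl, A.~J\"ungel, and M.~Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a}, {\em Maximal dissipation and well-posedness of the Euler system of gas dynamics}, arXiv:2501.05134, 2025.

\bibitem{FH}
{\sc J.~Fischer and S.~Hensel}, {\em Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal., 236 (2020), pp.~967--1087.

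\bibitem{fuglede}
{\sc B.~Fuglede}, {\em Stability in the isoperimetric problem for convex or nearly spherical domains in $\mathbb{R}^n$}, Trans. Amer. Math. Soc., 314 (1989), pp.~619--638.

\bibitem{HJ}
{\sc B.~Hilder and J.~Jansen}, {\em Finite-time rupture for the thin-film equation for $0<n<1$}, arXiv:2612.11577, 2026.

\bibitem{JMPS}
{\sc V.~Julin, M.~Morini, M.~Ponsiglione, and E.~Spadaro}, {\em The asymptotics of the area-preserving mean curvature and the Mullins--Sekerka flow in two dimensions}, Math. Ann., 387 (2023), pp.~1969--1999.

\bibitem{lubensky}
{\sc D.~K. Lubensky and R.~E. Goldstein}, {\em Hydrodynamics of monolayer domains at the air--water interface}, Phys. Fluids, 8 (1996), pp.~843--854.

\bibitem{MOS}
{\sc Y.~Mori, S.~Okabe, and K.~Sakakibara}, {\em Well-posedness of the Langmuir film problem}, arXiv:2601.16482, 2026.

\bibitem{simon}
{\sc L.~Simon}, {\em Schauder estimates by scaling}, Calc. Var. Partial Differential Equations, 5 (1997), pp.~391--407.

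\bibitem{yudovich}
{\sc V.~I. Yudovich}, {\em Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys., 3 (1963), pp.~1407--1456.

\end{thebibliography}

\end{document}
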